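\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}

\title{Derived equivalence for flops of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper concerns the following conjecture of Bondal--Orlov \cite{BO} and
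Kawamata \cite{Ka1}. We work over $\mathbb{C}$ and write $D^b(X)$ for the
bounded derived category of coherent sheaves.

\begin{Conj}\label{conj}
Let $X$ and $X'$ be smooth projective varieties. Then $D^b(X)\cong D^b(X')$
if

(1) $X'$ is a flop of $X$, or

(2) $X$ and $X'$ are birational and have trivial canonical bundles.
\end{Conj}

Among the known cases are threefolds \cite{Br}, Mukai flops \cite{Ka1},
\cite{Na}, the stratified Mukai flops on $G(2,4)$ \cite{Ka2} and on $G(r,n)$
\cite{CKL}, manifolds of $K3^{[n]}$-type \cite{MSYZ}, and simple flops in
dimension at most $15$ \cite{RZ}. The companion conjecture for inequalities
of canonical divisors is false \cite{ZZ}.

For Calabi--Yau complete intersections of higher dimension, the main source of
equivalences is variation of GIT for Landau--Ginzburg models \cite{Se},
\cite{HW}, \cite{HL}, \cite{BFK}. It compares two varieties which are
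\emph{both} given as phases of one model. The conjecture asks for more, since
a flop of a complete intersection need not be such a phase. The adjacent
phase may be noncommutative, and the flop may be defined by Pfaffians.

We shall prove that a hypothesis on one side is enough, in every dimension.
Theorem~\ref{thmA} proves (1) when $X$ is a complete intersection in a
projective bundle over any smooth base, or more generally in one side of a
wall crossing for $\Gm$, and the ambient contraction induces the flopping
contraction. The fibers may have any dimension, and nothing but smoothness is
assumed of $X'$. Theorem~\ref{thmB} proves (2) for every $X'$, together with
the movable cone conjecture, when $X$ is a complete intersection of nef
divisors in a toric variety with class group $\mathbb{Z}^2$ and has the same
rational Picard group. Here the equations need not be general, there may be
infinitely many chambers, and the models between $X$ and $X'$ may be singular.
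We do not prove Conjecture~\ref{conj} in general.

The main step is a classification. Such a flop is a variation of GIT, the
transposition of a matrix, a covering involution, or a Kustin--Miller
unprojection. The second and third types were found for general threefolds in
products of projective spaces in \cite{BCLR}, and movable cones of
determinantal threefolds of Picard number two were computed in \cite{LW}.
Once the classification is known, the equivalences are supplied by
\cite{BFK}, \cite{Ji} and \cite{VdB}.

\section{Flops of complete intersections}

Let $G$ be a torus, $\mu\cong\Gm$ a subtorus, $\ell$ a character of $G$ of
degree $1$ on $\mu$, and $G_1=\ker\ell$. The word \emph{weight} refers to
$\mu$. Let $V$ be a smooth quasi-projective $G$-variety with a
quasi-projective good quotient $V\to S$, such that every stabilizer is finite
or has identity component $\mu$. Let $V^+$ (resp.\ $V^-$) be the open set where
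some function of positive (resp.\ negative) weight, defined locally over $S$,
is nonzero. The quotients $V^\pm/G$ are projective over $S$, and $\pm\ell$ is
relatively ample. Let $V^0$ be the fixed locus of $\mu$, and
\[
q:V\setminus V^-\to V^0,\qquad q(v)=\lim_{t\to0}tv .
\]

Let $E$ be an equivariant vector bundle on $V$, $s$ an invariant section, and
$Y$ its zero scheme. On $V^0$ the normal bundle and $E$ split by weights as
$\bigoplus_{k\ne0}N_k$ and $\bigoplus E_k$. The scheme $B=Y\cap V^0$ is
defined by a section of $E_0$, and along $B$ the derivative of $s$ gives maps
$\delta_k:N_k\to E_k$ for $k\ne0$. We put
\[
m_0=\dim V^0-\rank E_0,\qquad m_k=\rank N_k-\rank E_k\quad(k\ne0),
\]
and assume that on every component of $V^0$
\begin{equation}\label{CY}
\sum_k km_k=0 .
\end{equation}
Then a power of $K_V\otimes\det E$ descends to $S$. Let $M$ be the resulting
$\Q$-Cartier class. Its pull-backs are also denoted by $M$.

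Near a point $o\in B$ we write $s$ as a system of homogeneous equations. If
one of them has nonzero differential at $o$, we replace $V$ by its zero locus
and discard the equation. This changes neither $Y$ nor the $m_k$. In the end
all equations lie in $\mathfrak m_o^2$, and we choose homogeneous local
parameters, which we call \emph{minimal coordinates} at $o$. They are \'etale
coordinates all along $q^{-1}(o)$, which is the affine space on the
coordinates of positive weight.

We fix a connected component $C^+$ of $Y\cap V^+$ with the following
properties.
\begin{itemize}
\item[($*$)] $C^+$ is normal of codimension $\rank E$, and $G$ acts on it
freely in codimension one. The quotient $X=C^+/G$ is projective and terminal.
The Stein factorization $f:X\to Z$ of $X\to S$ is birational and contracts no
divisor.
\end{itemize}
We allow $f$ to be an isomorphism. By adjunction $K_X\sim_\Q M$, so $Z$ is
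terminal and $K_Z\sim_\Q M$. Let $C$ be the closure of $C^+$ in $V$, and $L$
the $f$-ample class defined by $\ell$. We identify divisor classes under
small birational maps.

\begin{Lem}\label{residue}
Let $T$ be an irreducible component of the zero scheme $Y_1$ of a section of a
bundle $F$ of rank $c$ on a smooth variety $U$. Assume that $Y_1$ is smooth of
codimension $c$ at the generic point of $T$. Then on the normalization
$\nu:T^\nu\to T$ adjunction gives
\[
K_{T^\nu}+\Delta=\nu^*(K_U+\det F),\qquad\Delta\ge0 .
\]
If $\Delta=0$, then $T$ is normal and is an open subscheme of $Y_1$.
\end{Lem}

\begin{proof}
We work in the local ring of a point of $T$. By prime avoidance we can add
elements of $I_T^2$ to the equations so as to obtain a regular sequence. Its
zero scheme $Y_2$ is Gorenstein and induces the same residue form on $T$.
By duality
\[
\mathcal{H}om(\nu_*\cO_{T^\nu},\cO_{Y_2})=\nu_*\cO_{T^\nu}(-\Delta).
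\]
This is an ideal of $\cO_{Y_2}$ annihilated by $I_T$, and it embeds in
$\cO_T$. Hence $\Delta\ge0$. If $\Delta=0$, then $\cO_T=\nu_*\cO_{T^\nu}$ and
the ideal contains a unit, so $Y_2=T$. Thus $I_T=I_{Y_1}+I_T^2$, and $Y_1=T$ by
Nakayama's lemma.
\end{proof}

\begin{Lem}\label{minimal}
Let $g:X^-\to Z$ be a projective birational morphism from a normal variety.
If $K_{X^-}+\Theta\sim_\Q M$ with $\Theta\ge0$, then $\Theta=0$ and $g$ is
small.
\end{Lem}

\begin{proof}
We have $K_{X^-}=g^*K_Z+A$, where $A\ge0$ contains every exceptional divisor.
So $A+\Theta\sim_\Q0$ on a projective variety.
\end{proof}

There are two cases, according to whether $C$ meets $V^-$.

\begin{Prop}\label{stable}
Assume that $C^-=C\cap V^-$ is not empty.

(1) $C$ is normal and open in $Y$, and $Z=C\git G$. The group $G$ acts on
$C^-$ freely in codimension one, and $X^-=C^-/G\to Z$ is small.

(2) $\hat Z=C\git\mu$ is a $G_1$-torsor over $Z$ in codimension one. The class
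defined by $\ell$ on $X^-$ is $L^-=L+D$ for a Weil divisor $D\ge0$ on $Z$. The
inverse image of $D$ in $\hat Z$, as a subscheme, is a union $B'$ of connected
components of $B$ of dimension $m_0$. In particular $B'$ is a local complete
intersection.
\end{Prop}

\begin{proof}
(1) Let $\Delta$ be the divisor of Lemma~\ref{residue} on $C^\nu$. It vanishes
over $C^+$. The variety $C^\nu\git G$ is normal, finite over $S$ and
birational to $X$, so it is $Z$. We apply Lemma~\ref{minimal} to
$(C^-)^\nu/G$, with $\Theta$ made up of $\Delta$ and the branch divisor. It
follows that $\Delta$ vanishes over $C^-$, that the action there is free in
codimension one, and that the map to $Z$ is small. The remaining locus
$C\cap V^0$ does not dominate the image of $C$ in $S$, and its orbits have
dimension $\dim G-1$. So it has codimension at least $2$ in $C$. Hence
$\Delta=0$, and Lemma~\ref{residue} gives (1).

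(2) We shrink $Z$ around the generic point of a prime divisor $\{u=0\}$, so
that $C^\pm\to Z$ are trivial $G$-torsors. A function of weight $\ge0$ on
$C^+$ is integral over $\cO(C)$, hence lies in $\cO(C)$. The same holds for
weights $\le0$ on $C^-$. Therefore
\[
\cO(C)=\cO(G_1\times Z)[x,y]/(xy-u^m)
\]
for some $m\ge0$, where $x$ and $y$ have characters $\ell$ and $-\ell$. The
function $x$ has order $0$ along the divisor on $X$ and order $m$ on $X^-$.
So $L^-=L+D$, where $D$ has these multiplicities $m$. The fixed scheme of $\mu$
in $C$ is $\{x=y=u^m=0\}$. If $m>0$, the weight zero part of the cotangent
complex of $C$ shows that $m_0=\dim C-2$ there.

Let $B'$ be the union of the connected components of $B\cap C$ on which
$m_0=\dim C-2$. Since $\dim B'\le\dim C-2$, it is a local complete
intersection of this dimension. It embeds in $\hat Z$, has no embedded
points, and agrees with the inverse image of $D$ in codimension one.
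\end{proof}

\begin{Lem}\label{connected}
Let $a\ge1$, and let $\Lambda$ be a nonempty finite list of positive integers.
In the weighted projective space with weights $(\Lambda,1,a)$, let $\Phi$ be
defined by equations of degrees $(\Lambda,a+1)$ without linear terms. Then
$\Phi$ is connected.
\end{Lem}

\begin{proof}
Let $b=\max\Lambda$. If $b>a$, a variable of weight $b$ occurs in no equation,
and $\Phi$ is a cone. Suppose $b\le a$. The variables of weight $\ge b$ occur
only in the last equation $g$. They span a coordinate subspace $\Pi$ of
positive dimension, so $\Phi\cap\Pi\ne\emptyset$. The join of $\Pi$ with a
point of $\Phi\setminus\Pi$ is irreducible of dimension $\ge2$, and on it
$\Phi$ is defined by $g$ alone. This part of $\Phi$ is therefore connected,
and it contains $\Phi\cap\Pi$. So we may assume $\Phi\subset\Pi$, and then
$\dim\Pi=1$. In that case $b\ge2$, and $g|_\Pi$ is zero or a multiple of a
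power of one variable.
\end{proof}

We call an equivariant line bundle on $V^0$ \emph{tautological} if it has
weight zero and is a product of powers of $\ell$, $\det N_k$ and $\det E_k$.
When $C\cap V^-=\emptyset$ it defines a $\Q$-Cartier class on $Z$.

\begin{Prop}\label{unstable}
Assume that $C\cap V^-=\emptyset$, and put $C_0=q(C)$. One of the following
holds.

(a) Along $C_0$ the maps $\delta_k$, $k\ne0,1$, are isomorphisms, and
$\rank N_1=\rank E_1$. Over a neighborhood of $C_0$ in $B$, the schemes of
nonzero vectors in the kernels of $\delta_1$ and ${}^t\delta_1$ both have
dimension $m_0$. The first is $C^+$. The second, $C^-$, is normal, $G$ acts on
it freely in codimension one, and $X^-=C^-/G$ is a small birational model over
$Z$. If $L^-$ is the class of $\ell$ on $X^-$, then $L^--L$ is tautological.

(b) $Z$ has an involution $\iota$ over $S$ such that $L+\iota^*L$ is
tautological.

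(c) $f$ is an isomorphism, and $N_k\ne0$ along $C_0$ for some $k<0$.

(d) $f$ is an isomorphism, $C_0$ is open in $B$ of dimension $m_0$, and
$X=C_0/G$.
\end{Prop}

\begin{proof}
We have $e:=\dim C_0=\dim C-1$. Let $o\in C_0$ be general and $c\in C^+$ a
point over it. We take minimal coordinates at $o$ such that some coordinates
$t_1,\dots,t_e$ of weight $0$ are coordinates on $C_0$. Among the coordinates
which are nonzero at $c$, let $x$ have the least weight $b>0$. Then
$t_1,\dots,t_e,x$ are coordinates on $C$ at $c$. So the Jacobian determinant
of the equations with respect to the other coordinates is nonzero at $c$. By
(\ref{CY}) its weight is $b$. Every entry vanishes at $o$, so an entry which
is nonzero at $c$ has weight at least $b$. Hence the matrix has size one.

Thus there is one further coordinate $z$, of weight $a$ say, and one equation,
of weight $a+b$. If $a=b$, it restricts on $q^{-1}(o)$ to a quadratic form
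with distinct roots. Otherwise it contains the term $xz$, and either $z(c)=0$
or $b$ divides $a$. As $\mu$ acts freely at $c$, we get $b=1$. Therefore, with
an indeterminate $\tau$,
\begin{equation}\label{mult}
\sum_km_k\tau^k=e+\tau+\tau^a-\tau^{a+1}
\end{equation}
at every point of $C_0$.

\emph{The case $a<0$.} Let $o\in C_0$ be arbitrary. By (\ref{mult}) some
minimal coordinate $y$ at $o$ has weight $a$. It vanishes on $C$. The
equations $s_j$ form a basis of the conormal bundle of $C^+$, so
$y\equiv\sum h_js_j$ modulo $I_{C^+}^2$ for unique homogeneous functions $h_j$
on $C^+$, locally over $S$. Hence
\begin{equation}\label{one}
1=\sum_jh_j\,\partial s_j/\partial y\qquad\text{on }C^+ .
\end{equation}
Each summand has weight zero, so it is constant on each connected component
$F$ of the fiber of $C^+/\mu$ over $o$. Thus some $\partial s_j/\partial y$
has no zero on $F$. It vanishes at $o$, so its weight is positive, and $F$ is
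a point. This is (c).

\emph{The case $a\ge1$.} Let $Q=[(Y\cap V^+\cap q^{-1}(B))/\mu]$. It is proper
over $B$ and contains $[C^+/\mu]$ as an open and closed part. By (\ref{mult})
and Lemma~\ref{connected}, a fiber of $Q$ over $C_0$ is connected unless, in
minimal coordinates, it is defined by one equation in $\PP(1,a)$ with two
distinct zeros. In the latter case $Q\to B$ is \'etale there.

The general fiber over $C_0$ has two points. If only one of them lies in
$C^+/\mu$, then all fibers over $C_0$ are disconnected. So $C^+/\mu$ is
\'etale over $B$ and of degree one onto $C_0$, which gives (d).

Otherwise $a=1$, and $Z$ has degree two over its image in $S$. Let $\iota$ be
the covering involution. Let $p:Q_0\to C_0$ be the derived zero locus of the
equations of positive weight in $[(V^+\cap q^{-1}(C_0))/\mu]$. By the Koszul
resolution, the line bundle
\[
\det Rp_*\cO(\ell)\otimes(\det Rp_*\cO)^{-1}
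\]
is tautological. Since $f$ is small, the description of the fibers shows that
$p$ is finite, hence flat of degree two, outside a subset of codimension two
in $C_0$. There this line bundle is the norm of $\cO(\ell)$, whose class on
$Z$ is $L+\iota^*L$. This is (b).

\emph{The case $a=0$.} Now $m_0=\dim C$ and $m_k=0$ for $k\ne0$. At a general
point $o$ of $C_0$ the scheme $B$ is smooth, the $\delta_k$ with $k\ne0,1$ are
invertible, $\delta_1$ has corank one, and $\det\delta_1$ is a reduced
equation of $C_0$. The stabilizer of $o$ acts faithfully on the line
$C\cap q^{-1}(o)$, so it is $\mu$.

Let $C^-$ be the component dominating $C_0$ of the scheme of nonzero vectors
in $\ker{}^t\delta_1$. Then $G$ acts on it generically freely, and
$(C^-)^\nu/G$ is birational over $Z$. Lemma~\ref{residue} applies to $C^-$
locally in the total space of $E_1^*$ over $V^0$, and the adjoint bundle is
\[
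K_{V^0}\otimes\det E_0\otimes\det E_1\otimes\det N_1^{-1}.
\]
Adding the divisors of the $\det\delta_k$, $k\ne0,1$, turns it into
$K_V\otimes\det E$. So Lemma~\ref{minimal} applies with $\Theta$ made up of
these divisors, $\Delta$, and the branch divisor. All three vanish and the
map to $Z$ is small. In particular $C^-$ is normal and open in the kernel.

Near $C_0$ we can now solve successively for the coordinates of weight
$2,3,\dots$, which identifies $Y\cap q^{-1}(B)$ with $\ker\delta_1$. The two
projectivized kernels are proper over $B$ with connected fibers, and contain
$C^\pm/\mu$ as open and closed parts. So they equal $C^\pm/\mu$ over a
neighborhood of $C_0$. Finally, $\delta_1$ has corank one in codimension one
on $Z$ because $f$ is small. There the adjugate matrix gives
$\ker\delta_1\cong\operatorname{coker}\delta_1\otimes\det N_1\otimes\det
E_1^{-1}$, so $L^--L$ is tautological. This is (a).
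\end{proof}

The divisor $D$ of Proposition~\ref{stable} can prevent $X^-$ from being the
flop. The flop is then given by the construction of Kustin and Miller
\cite{KM}, in the form of \cite{PR}.

\begin{Lem}\label{unproj}
Let $T$ be a terminal Gorenstein variety and $R\subset T$ a Gorenstein
subscheme of pure codimension one. There is an exact sequence
\begin{equation}\label{KM}
0\to\cO_T\to\cO_T(R)\to\omega_R\otimes\omega_T^{-1}\to0,
\end{equation}
and a small projective morphism $g:T_1\to T$ with fibers of dimension $\le1$
on which the transform $R_1$ of $R$ is Cartier and relatively ample. Locally
over $T$, two sections generate both $\cO_T(R)$ and $\cO_{T_1}(R_1)$. Moreover
$\cO_{R_1}(R_1)=g^*(\omega_R\otimes\omega_T^{-1})$.
\end{Lem}

\begin{proof}
We obtain (\ref{KM}) by dualizing $0\to I_R\to\cO_T\to\cO_R\to0$. So $\cO_T(R)$
is locally generated by $1$ and a lift $\sigma$ of a generator of the last
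term. Let $T_1$ be the normalized blowing up of $\cO_T(R)$. Locally it is
finite over $T\times\PP^1$. It is small because $T$ is smooth in codimension
two. The section $1$ defines $R_1$, and $\sigma$ generates $\cO(R_1)$ along
$R_1$.
\end{proof}

\section{Derived equivalence}

We treat the unprojection first.

\begin{Prop}\label{unprojeq}
In Lemma~\ref{unproj}, assume that $T_1$ is smooth. Then every fiber of $g$ is
a point or $\PP^1$, the variety $T_2=\Proj\bigoplus_{n\ge0}\cO_T(-nR)$ is
smooth, and $D^b(T_1)\cong D^b(T_2)$.
\end{Prop}

\begin{proof}
Let $d=\dim T$, and let $F$ be a scheme-theoretic fiber of dimension one, with
ideal $I$. We work locally over $T$. Since $Rg_*\cO=\cO$ and $I$ is globally
generated, we have $R^1g_*I=0$. Hence $h^0(\cO_F)=1$ and $h^1(\cO_F)=0$. The
sequence
\[
0\to\cO(-R_1)\to\cO^2\to\cO(R_1)\to0
\]
is exact on sections, so $R^1g_*\cO(-R_1)=0$. Therefore
$1-(R_1\cdot F)=\chi(\cO_F(-R_1))\ge0$. So $F$ has degree one and no embedded
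points, and $F\cong\PP^1$.

The bundle $I/I^2$ is globally generated of rank $d-1$ and degree $2$. By the
theorem on formal functions, the complete local ring of $T$ has a filtration
with graded ring $\bigoplus_kH^0(F,\mathrm{Sym}^k(I/I^2))$. This is the
coordinate ring of a quadric cone in $\mathbb{A}^{d+1}$. Hence the
singularities of $T$ are hypersurface singularities of multiplicity two.

For a small crepant contraction with fibers of dimension $\le1$ onto a variety
with such canonical singularities, the flop is obtained formally locally from
the covering involution, and it is a derived equivalence
(\cite{VdB}~Theorem~4.4.2). This flop is $T_2$.
\end{proof}

We recall three facts about factorizations. Let $W$ be a smooth
quasi-projective variety with an action of $\Gamma=G\times\Gm$, and $w$ a
$G$-invariant function of degree one for the second factor. For an invariant
open set $U$, let $\MF(U)$ be the idempotent completion of the derived category
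of $\Gamma$-equivariant factorizations of $w$ on $U$.

\begin{itemize}
\item[(F1)] If $W$ satisfies the assumptions made on $V$ in Section~2 and $K_W$
has weight zero along $W^0$, then there is an equivalence
$\MF(W^+)\cong\MF(W^-)$ which commutes with restriction to $W^+\cap W^-$
(\cite{BFK}~Theorem~3.5.2, applied to each component of $W^0$; see also
\cite{HL}).
\item[(F2)] If $U$ is the total space of $E^*$ over a smooth variety with a
free action of $G$, the section $s$ is regular with zero scheme $Y$, $w$ is the
pairing with $s$, and $\Gm$ scales the fibers, then $\MF(U)\cong D^b(Y/G)$
(\cite{Is}, \cite{Sh}, \cite{Hi}).
\item[(F3)] If the critical locus of $w$ in $U$ is the disjoint union of two
closed invariant subsets, then $\MF(U)=\MF(U_1)\times\MF(U_2)$, where $U_i$ is
any invariant neighborhood of one subset which avoids the other
(cf.\ \cite{Or}).
\end{itemize}

\begin{Lem}\label{factor}
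Assume that $X=C^+/G$ is smooth. Let the total space of $E^*$ over $V^+$, with
$w$ as in (F2), be an open subset of some $(U,w)$ which has a separated
geometric quotient by $G$. Then $D^b(X)$ is a direct factor of $\MF(U)$.
\end{Lem}

\begin{proof}
Since $C^+$ is normal and a torsor in codimension one, it is the relative
spectrum of a sum of divisorial sheaves on $X$. These are invertible, so $C^+$
is a torsor and is smooth. Remove the other components of $Y$ from $V^+$, and
let $U_1$ be the total space of $E^*$ over what is left. The critical locus in
$U_1$ is $C^+\times\{0\}$. It is closed in $U$ because $X$ is projective. We
conclude by (F2) and (F3).
\end{proof}

We shall also use the fact that $D^b(X)$ has no nontrivial direct factor when
$X$ is connected.

\begin{Thm}\label{thmA}
Let $V$ be a smooth quasi-projective $\Gm$-variety with a quasi-projective
good quotient $S$. Let $s$ be an invariant section of an equivariant bundle
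$E$ such that $K_V\otimes\det E$ has weight zero along the fixed locus. Let
$C^+$ be a connected component of the zero scheme of $s$ in $V^+$ which is
smooth of codimension $\rank E$, with free action and projective quotient $X$.
Assume that the Stein factorization $f:X\to Z$ of $X\to S$ is a small
birational contraction of relative Picard number one. If the flop $X'$ of $f$
is smooth, then $D^b(X)\cong D^b(X')$.
\end{Thm}

\begin{proof}
Here $G=\mu$ and ($*$) holds. By the base point free theorem, $Z$ is
Gorenstein, and modulo $\Q$-Cartier classes every divisor on $Z$ is a rational
multiple of $L$. The flop is the small model over $Z$ on which $-L$ is
relatively ample.

Suppose that $C\cap V^-=\emptyset$. Then (a) or (b) of
Proposition~\ref{unstable} holds. In case (b) the flop is $\iota\circ f$, so
$X'\cong X$. In case (a) we have $X'=X^-$. For any homomorphism between bundles
of equal rank on a scheme, the derived projectivizations of its kernel and of
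the kernel of its transpose have equivalent categories of perfect complexes
(\cite{Ji}, extending \cite{JL}). For $\delta_1$ these are $X$ and $X'$. Indeed,
both have the expected dimension, so the equations of $B$ together with the
linear equations form regular sequences.

Suppose that $C\cap V^-\ne\emptyset$, and write $D\equiv kL$ over $Z$ in
Proposition~\ref{stable}. The class $-L^-\equiv-(1+k)L$ is relatively ample on
$X^-$.

If $k>-1$, then $X'=X^-$. Let $W$ be the total space of $E^*$ over $V$. By
Lemma~\ref{factor} and (F1), $D^b(X)$ and $D^b(X')$ are indecomposable direct
factors of one category, so they are equal or orthogonal. An object orthogonal
to $D^b(X')$ vanishes near $C^-\times\{0\}$. The object corresponding to
$\cO_X$ does not vanish at the points of $(C^+\cap C^-)\times\{0\}$. Hence the
factors are equal.

If $k\le-1$, then $D$ is relatively ample on $X'$ and $-D$ is relatively ample
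on $X$. As a subscheme of $Z=\hat Z$, the divisor $D=B'$ is Gorenstein. So
Proposition~\ref{unprojeq} applies with $T_1=X'$ and $T_2=X$.
\end{proof}

From now on $P$ is a projective simplicial toric variety with
$\mathrm{Cl}(P)\cong\mathbb{Z}^2$, and $X$ is a smooth connected complete
intersection of nef divisors, contained in the smooth locus of $P$. We assume
that $\dim X\ge3$, that $K_X$ is trivial, and that $\Pic(P)_\Q\to\Pic(X)_\Q$ is
an isomorphism. We write $\Mov(X)$ for the closed movable cone. We shall use
the following observation.
\begin{itemize}
\item[($**$)] A class which is numerically trivial on some divisor of a small
$\Q$-factorial modification of $X$ does not lie in the interior of $\Mov(X)$.
\end{itemize}
Indeed, a curve which moves in the divisor gives a nonzero linear form that is
nonnegative on $\Mov(X)$.

Let $G$ be the torus with character group $\mathrm{Cl}(P)$, let $x_i$ be the
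Cox coordinates, and $s_j$ the equations of $X$. Let $W$ be the affine space
with coordinates $x_i$ and $p_j$, where $p_j$ has the character opposite to
that of $s_j$. We put $w=\sum p_js_j$, and let the second factor of
$\Gamma=G\times\Gm$ scale the $p_j$. The $G$-characters of the coordinates sum
to zero by adjunction, and every $\Gamma$-invariant polynomial is constant.
Since the $s_j$ have nef degrees, a point $(x,p)$ is semistable for an ample
character exactly when $x$ is.

If some $s_j$ has a linear term $x_i$, we solve for $x_i$ and discard $x_i$
and $p_j$. This preserves $X$ and the three properties above. So we may assume
that $w$ has no term of degree $\le2$.

The rays spanned by the characters of the coordinates of $W$ divide the plane
into open chambers $\Sigma$. By (F2) for the chamber containing the ample cone
and (F1) at each ray,
\begin{equation}\label{phases}
\MF(W^{ss}(\Sigma))\cong D^b(X)\qquad\text{for every }\Sigma .
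\end{equation}

A \emph{presentation} is a one-parameter subgroup $\lambda$ of $\Gamma$ for
which $w$ has degree $1$ and every coordinate has degree $0$ or $1$. Then
$\Gamma=G\times\lambda$, and $w$ is linear in the coordinates of degree $1$.
Its coefficients are equations without linear terms on the fixed subspace
$V_\lambda$, and they define $Y_\lambda\subset V_\lambda$. A \emph{model}
consists of
\begin{itemize}
\item a presentation $\lambda$ and a chamber $\Sigma$;
\item a connected component $C^+$ of $Y_\lambda\cap V_\lambda^{ss}(\Sigma)$,
normal of the expected codimension, on which $G$ acts freely in codimension
one;
\item a small birational map from $X$ to $X_C=C^+/G$, such that the induced map
$\rho$ from the rational characters of $G$ to $\Pic(X)_\Q$ is an isomorphism.
\end{itemize}
The $G$-invariant polynomials on $V_\lambda$ are $\Gamma$-invariant, hence
constant. So $X_C$ is projective. It is $\Q$-factorial and terminal, and the
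\emph{cone} $\rho(\Sigma)$ of the model consists of ample classes on it. The
original description of $X$ is a model. Since $\rho$ is injective, every model
has the following property.
\begin{itemize}
\item[($\dagger$)] A $G$-semi-invariant polynomial on $V_\lambda$ without zeros
on $C^+$ is constant.
\end{itemize}
By Lemma~\ref{factor} and (\ref{phases}),
\begin{equation}\label{smoothmodel}
D^b(X_C)\cong D^b(X)\qquad\text{whenever $X_C$ is smooth.}
\end{equation}

\begin{Lem}\label{step}
Given a model, let $\theta$ be the primitive character on a boundary ray of
$\Sigma$, and assume that $H=\rho(\theta)$ lies in the interior of $\Mov(X)$.
One of the following holds.

(1) There is a model whose cone is adjacent to $\rho(\Sigma)$ on the other
side of $H$.

(2) The part of $\Mov(X)$ beyond $H$ is spanned by $H$ and an effective
rational class, and lies in the nef cone of one small $\Q$-factorial
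modification $Z_1$ of $X$. If $Z_1$ is smooth, then $D^b(Z_1)\cong D^b(X)$.
\end{Lem}

\begin{proof}
Let $\Sigma'$ be the chamber on the other side of $\theta$. We take
$V=V_\lambda^{ss}(\theta)$ and $\mu=\ker\theta$, oriented positively on
$\Sigma$. Then $V^+$ and $V^-$ are the semistable loci for $\Sigma$ and
$\Sigma'$, and (\ref{CY}) holds. The morphism $f:X_C\to Z$ is defined by $H$.
It is small and birational by ($**$), so ($*$) holds. All tautological classes
are multiples of $H$.

Suppose that $C\cap V^-=\emptyset$. We go through
Proposition~\ref{unstable}. In case (c) some coordinate $y$ of $V_\lambda$
vanishes on $C$. Then (\ref{one}) holds on all of $C^+$ with $G$-invariant,
hence constant, summands. By ($\dagger$) some $\partial s_j/\partial y$ is a
nonzero constant, a contradiction.

In case (d), $X_C$ is a connected component of the expected dimension $\ge3$
of a zero scheme in a weighted projective space. Such a zero scheme is
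connected, so $X_C$ is a weighted complete intersection. The
Grothendieck--Lefschetz theorem, applied to its inverse image in an ordinary
projective space, shows that it has Picard number one. This is a
contradiction.

In case (b) we compose the birational map with $\iota$. Since $\iota$ fixes $H$
and sends $L$ to $-L$ modulo $H$, we obtain (1).

In case (a) the $\det\delta_k$ with $k\ne0,1$ are nonzero constants by
($\dagger$). As there are no linear terms, these matrices are empty. So the
coordinates of $V_\lambda$ have weight $0$ or $1$, and the other coordinates of
$W$ have weight $0$ or $-1$. Hence $\lambda+\mu$ is a presentation. Its
equations are those of $B$ and those of $\ker{}^t\delta_1$. Thus
$(\lambda+\mu,\Sigma',C^-)$ is a model, and (1) holds because $L^-\equiv L$
modulo $H$.

Suppose that $C\cap V^-\ne\emptyset$, and write $D\equiv kL$ modulo $H$ in
Proposition~\ref{stable}. If $k>-1$, then $(\lambda,\Sigma',C^-)$ gives (1).

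Assume that $k\le-1$, so that $D$ lies beyond $H$. The variety $\hat Z$ is
terminal with equivariantly trivial canonical sheaf, because it is a torsor
over $Z$ in codimension one and $G_1$ has finite stabilizers. We apply
Lemma~\ref{unproj} to $B'\subset\hat Z$, and let $Z_1=\hat Z_1/G_1$ be the
quotient of the result. Then $H+\epsilon D$ is ample on $Z_1$ for small
$\epsilon>0$. By adjunction in $V^0$, the sheaf $\omega_{B'}$ is given by a
character $\kappa\theta$ with $\kappa\in\mathbb{Z}$. So on $Z_1$
\[
(D-\kappa H)|_D\equiv0 .
\]

If $\kappa\le0$, then $N=D-\kappa H$ is effective, nef, and numerically trivial
on $D$. If $\kappa>0$, then $N=D$ is nef. In that case
$H^1(Z,\cO(-\kappa H))=0$ by the Kawamata--Viehweg vanishing theorem and
duality. So in (\ref{KM}), twisted by $-\kappa\theta$, the invariant section
$1$ of $\cO_{B'}$ lifts to a section of $\cO_Z(D-\kappa H)$. Its divisor $D'$
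on $Z_1$ is nonzero and has no component in common with $D$. Since
$D'|_D\equiv0$, it is disjoint from $D$, and $N$ is trivial on $D'$. In both
cases $N$ lies on the boundary of $\Mov(X)$ by ($**$). This proves the first
assertion of (2).

Assume that $Z_1$ is smooth. As in Lemma~\ref{factor}, $\hat Z_1$ is a
$G_1$-torsor over it. By Proposition~\ref{unprojeq} the fibers of
$\hat Z_1\to\hat Z$ are points or $\PP^1$. A finite subgroup of $G_1\cong\Gm$
which acts on such a fiber has a fixed point, so $G_1$ acts freely on $\hat Z$
as well. Hence $D=B'/G_1$ is Gorenstein, and Proposition~\ref{unprojeq}
applies over $Z$ with $T_1=Z_1$ and $T_2=X_C$. So $X_C$ is smooth and
$D^b(Z_1)\cong D^b(X_C)\cong D^b(X)$ by (\ref{smoothmodel}).
\end{proof}

\begin{Thm}\label{thmB}
Let $P$ be a projective simplicial toric variety with class group
$\mathbb{Z}^2$. Let $X$ be a smooth connected complete intersection of nef
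divisors in the smooth locus of $P$, with $\dim X\ge3$ and $K_X$ trivial, such
that $\Pic(P)_\Q\to\Pic(X)_\Q$ is an isomorphism.

(1) Every smooth projective variety $X'$ with trivial canonical bundle which is
birational to $X$ satisfies $D^b(X')\cong D^b(X)$.

(2) The action of $\Bir(X)$ on the cone of effective classes in $\Mov(X)$ has a
rational polyhedral fundamental domain.
\end{Thm}

\begin{proof}
We start from the original model and apply Lemma~\ref{step} repeatedly in
each of the two directions. In a given direction we obtain consecutive cones.
The process stops only if a boundary ray of $\Mov(X)$ is reached, or if
case~(2) of the lemma occurs. In either event that boundary ray is rational
and effective.

Suppose that the process does not stop. There are only finitely many triples
$(V_\lambda,\Sigma,C^+)$, so infinitely many of the cones are translates
$g_i\sigma$ of one cone $\sigma$ by elements $g_i\in\Bir(X)$. This group
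preserves the lattice and $\Mov(X)$, hence also the product of the two linear
forms which define $\Mov(X)$. If $v\in\sigma$ is integral, the $g_iv$ are
distinct lattice points on one hyperbola. So the cones tend to the boundary
of $\Mov(X)$.

It follows that the closures of the cones of our models, together with at
most two cones from Lemma~\ref{step}~(2), cover the interior of $\Mov(X)$. The
birational map from $X$ to $X'$ is small, and a general ample class of $X'$
lies in the interior of one of these cones. So $X'$ is isomorphic to some
$X_C$ or $Z_1$, and (1) follows from (\ref{smoothmodel}) and
Lemma~\ref{step}.

If the process stops in both directions, then $\Mov(X)$ is spanned by two
effective rational classes, and $\Bir(X)$ acts on it through a group of order
at most two. This gives (2). Otherwise $\Bir(X)$ is infinite, and for Picard
number two (2) is then a theorem of Lazi\'c and Peternell \cite{LP}.
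\end{proof}

\begin{Rem}
(1) Unprojections do occur. Let $P$ be the blowing up of $\PP^{d+2}$ along a
linear subspace $\Pi$ of codimension $3$. Let $X$ be the strict transform of a
general complete intersection $Z\supset\Pi$ of two hypersurfaces whose degrees
are at least $2$ and sum to $d+3$. Then $X^-=Z$ and $D=\Pi$, and the flop is
given by the Pfaffians of a $5\times5$ matrix. For $d\ge7$ the contraction has
a fiber $\PP^2$ and the flop is singular.

(2) Only Lemma~\ref{step} and the last counting argument use the Picard number
two. For larger Picard number, further flops may follow an unprojection. They
start from a variety which is no longer presented as a complete intersection,
and our argument does not reach them. Theorem~\ref{thmA} has no restriction
on the Picard number of $X$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of
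geometric invariant theory quotients and derived categories}, J. reine angew.
Math. 746 (2019).

\bibitem{BO} A.~Bondal and D.~Orlov, \emph{Semiorthogonal decomposition for
algebraic varieties}, alg-geom/9506012.

\bibitem{Br} T.~Bridgeland, \emph{Flops and derived categories}, Invent. Math.
147 (2002).

\bibitem{BCLR} C.~Brodie, A.~Constantin, A.~Lukas and F.~Ruehle, \emph{Flops
for complete intersection Calabi--Yau threefolds}, arXiv:2112.12106.

\bibitem{CKL} S.~Cautis, J.~Kamnitzer and A.~Licata, \emph{Derived equivalences
for cotangent bundles of Grassmannians via categorical $\mathfrak{sl}_2$
actions}, J. reine angew. Math. 675 (2013).

\bibitem{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT
quotient}, J. Amer. Math. Soc. 28 (2015).

\bibitem{HW} M.~Herbst and J.~Walcher, \emph{On the unipotence of
autoequivalences of toric complete intersection Calabi--Yau categories}, Math.
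Ann. 353 (2012).

\bibitem{Hi} Y.~Hirano, \emph{Derived Kn\"orrer periodicity and Orlov's theorem
for gauged Landau--Ginzburg models}, Compos. Math. 153 (2017).

\bibitem{Is} M.~U.~Isik, \emph{Equivalence of the derived category of a variety
with a singularity category}, Int. Math. Res. Not. (2013).

\bibitem{Ji} Q.~Jiang, \emph{Derived projectivizations of complexes},
arXiv:2202.11636.

\bibitem{JL} Q.~Jiang and N.~C.~Leung, \emph{Derived category of
projectivizations and flops}, Adv. Math. 396 (2022).

\bibitem{Ka1} Y.~Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J.
Differential Geom. 61 (2002).

\bibitem{Ka2} Y.~Kawamata, \emph{Derived equivalence for stratified Mukai flop
on $G(2,4)$}, in Mirror Symmetry V, Amer. Math. Soc., 2006.

\bibitem{KM} A.~Kustin and M.~Miller, \emph{Constructing big Gorenstein ideals
from small ones}, J. Algebra 85 (1983).

\bibitem{LW} C.-J.~Lai and S.-S.~Wang, \emph{The movable cone of certain
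determinantal Calabi--Yau threefolds of Picard number two}, J. Pure Appl.
Algebra 226 (2022).

\bibitem{LP} V.~Lazi\'c and Th.~Peternell, \emph{On the cone conjecture for
Calabi--Yau manifolds with Picard number two}, Math. Res. Lett. 20 (2013).

\bibitem{MSYZ} D.~Maulik, J.~Shen, Q.~Yin and R.~Zhang, \emph{The D-equivalence
conjecture for hyper-K\"ahler varieties via hyperholomorphic bundles}, Invent.
Math. (2025).

\bibitem{Na} Y.~Namikawa, \emph{Mukai flops and derived categories}, J. reine
angew. Math. 560 (2003).

\bibitem{Or} D.~Orlov, \emph{Formal completions and idempotent completions of
triangulated categories of singularities}, Adv. Math. 226 (2011).

\bibitem{PR} S.~Papadakis and M.~Reid, \emph{Kustin--Miller unprojection
without complexes}, J. Algebraic Geom. 13 (2004).

\bibitem{RZ} M.~Rampazzo and N.~Zhang, \emph{A classification of simple
K-equivalences by roof type}, arXiv:2612.40882.

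\bibitem{Se} E.~Segal, \emph{Equivalences between GIT quotients of
Landau--Ginzburg B-models}, Comm. Math. Phys. 304 (2011).

\bibitem{Sh} I.~Shipman, \emph{A geometric approach to Orlov's theorem},
Compos. Math. 148 (2012).

\bibitem{VdB} M.~Van den Bergh, \emph{Three-dimensional flops and
noncommutative rings}, Duke Math. J. 122 (2004).

\bibitem{ZZ} N.~Zhang and S.~Zhang, \emph{Counterexamples to the inequality
part of the DK conjecture in every dimension at least three},
arXiv:2612.01502.

\end{thebibliography}

\end{document}
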